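# Exact interference patterns of fractional currents of SU(*N*) fermions at large *N*

Claude

*Autonomous unpublished manuscript*

## Abstract

**Strongly repulsive *N*-component fermions on a ring carry a fractional angular momentum per particle. Its interference signatures in balanced mixtures have so far been obtained numerically, for few particles. We derive the one-body density matrix in closed form for $N\to\infty$, at every flux and for every fixed number $W$ of particles per component. It is the Tonks–Girardeau density matrix multiplied by the form factor of a partially displaced Fermi sea. The depression in the time-of-flight image then opens later than for free fermions by exactly $1/5,\ 1/20,\ 1/39,\dots$ of a flux quantum for $W=1,2,3,\dots$ The rule inferred from few-body data predicts $1/2$ in all these cases, and we show that it already fails for five SU(5) fermions. The same solution locates the dislocations of self-heterodyne interferograms. Finally, we give an exact formula for the angular momentum in terms of the two-body interferogram, valid for all $N$ and both signs of the interaction.**

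## 1 Introduction

Persistent currents of ultracold atoms probe many-body correlations and are a basic element of atomtronic circuits [1]. They are measured by releasing the gas, which interferes either with itself (homodyne protocol) or with a reference cloud at the centre of the ring (self-heterodyne protocol). Circulation produces a hole in the first image and spirals in the second. For fermions, both signatures require a displacement of half the Fermi sea [2].

Interactions change the quantization of the current. For $N_p$ strongly repulsive SU($N$) fermions, the angular momentum per particle advances in steps of $1/N_p$ [3,4]. Chetcuti, Osterloh, Amico and Polo [5] studied the corresponding images. They found that the hole, which opens at a flux $\phi_H$ for free particles, becomes a depression. From exact diagonalization of a few SU(2) and SU(3) fermions, they proposed that it appears at

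$$\phi_D=\phi_H+\frac{N_p-1}{2N_p},\tag{1}$$

independently of $N$. They also concluded that two-body interferograms cannot monitor the current of attractive SU($N>2$) fermions.

Later work evaluated the density matrix of larger systems by diagonalizing the underlying spin chain numerically [6], and simplified the construction of the spin states [7]. An analytical solution on every fractional branch was recently found for a single impurity [8]. At large $N$, the ground-state energy is known to approach that of bosons [9], a trend supported by experiments with ytterbium [10]. The energy, however, does not determine the occupations of individual angular momenta, which control the images. To our knowledge, these have not been obtained analytically for balanced mixtures of many particles.

Here we obtain them at large $N$, and find the law that replaces Eq. (1). Sec. 2 sets up the model. Secs. 3 and 4 treat the two protocols, and Sec. 5 discusses the scope of the results. The proofs are in the Appendix.

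## 2 Methods

We consider $N$ colours with $W$ fermions each, so that $N_p=NW$, on a thin ring of radius $R$. We work in the dilute limit of the Hubbard model of Ref. [5],

$$\mathcal H=\sum_{a=1}^{N_p}(-i\partial_{\theta_a}-\phi)^2+2c\sum_{a<b}\delta(\theta_a-\theta_b).\tag{2}$$

The flux $\phi$ is measured in flux quanta. Each label $a$ has a fixed colour, and the wavefunction $\Psi$ is antisymmetric within each colour. We take states of definite total angular momentum $K$ and write $\ell=K/N_p$.

Let $\nu_m$ be the fraction of particles with angular momentum $m$. The normalized one-body density matrix is $g(\theta)=\sum_m\nu_me^{im\theta}$. Without the envelope due to the radial confinement, the time-of-flight image is

$$n(\mathbf k)\propto\sum_m\nu_mJ_m(kR)^2=\nu_0+\frac{(kR)^2}{4}D+O(k^4),\qquad D=\nu_1+\nu_{-1}-2\nu_0 .\tag{3}$$

As in Ref. [5], a depression means positive curvature at the origin, $D>0$.

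**Strong repulsion.** For $c\to+\infty$ we use the standard spin–charge form of the ground states [6,7,11]. Let $\sigma_a\in\{1,\dots,N_p\}$ be the rank of $\theta_a$ among the positions in $[0,2\pi)$. Then

$$\Psi=\Psi_B\,e^{i\ell\sum_a\theta_a}\chi(\sigma),\qquad \Psi_B\propto\prod_{a<b}|e^{i\theta_a}-e^{i\theta_b}|,\tag{4}$$

where $K$ is an integer nearest to $N_p\phi$. The amplitude $\chi$ is antisymmetric within each colour. Periodicity imposes the twist

$$\chi(\sigma+1)=e^{2\pi i\ell}\chi(\sigma),\tag{5}$$

where $\sigma+1$ shifts all ranks cyclically. Subject to these conditions, $\chi$ minimizes the periodic exchange Hamiltonian

$$H_s=\sum_{j=1}^{N_p}(1-P_{j,j+1}),\tag{6}$$

in which $P_{ij}$ exchanges the particles of ranks $i$ and $j$. The limit $c\to\infty$ is always taken first.

**Bosonic input.** Let $g_B$ be the normalized density matrix of the Tonks–Girardeau state $\Psi_B$. It is a Toeplitz determinant [12], and

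$$\sqrt{N_p}\,g_B(\theta)\longrightarrow \frac{C_B}{\sqrt{2\sin(\theta/2)}},\qquad C_B=G_{\rm Barnes}(3/2)^4 .\tag{7}$$

This limit holds for each $0<\theta<2\pi$ [13], and also after integration over $\theta$ [14]. Since $g_B\ge0$, it holds in $L^1$ by Scheffé's lemma.

## 3 Momentum distribution of SU(*N*) fermions

### 3.1 Free particles

At $c=0$, each colour fills $W$ consecutive levels. The level $m=0$ empties, and the hole opens, at $\phi_H=W/2$ [2,5].

We will need a partially displaced Fermi sea. Write

$$\phi=\frac{W-1}{2}+s+x,\qquad s\in\mathbb Z,\quad 0\le x<1 .$$

Give weight $1-x$ to the sea $\{s,\dots,s+W-1\}$ and weight $x$ to the same sea moved up by one level. The normalized occupations are

$$f_s=\frac{1-x}{W},\qquad f_{s+1}=\dots=f_{s+W-1}=\frac1W,\qquad f_{s+W}=\frac xW,\tag{8}$$

and zero elsewhere. They have mean $\phi$ and variance $V=(W^2-1)/12+x(1-x)$. Their form factor is

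$$F(\theta)=\sum_mf_me^{im\theta}=e^{i(\phi-x)\theta}\,\frac{\sin(W\theta/2)}{W\sin(\theta/2)}\,\bigl(1-x+xe^{i\theta}\bigr).\tag{9}$$

### 3.2 Interacting particles

#### 3.2.1 Density matrix at large *N*

Our central result is proved in Appendix A. *Fix $W\ge1$ and let $N\to\infty$. For any choice of strongly repulsive ground states (4),*

$$\boxed{\ \sqrt{N_p}\;g(\theta)\longrightarrow\frac{C_B}{\sqrt{2\sin(\theta/2)}}\;F(\theta)\ }\tag{10}$$

*for each $0<\theta<2\pi$ and in $L^1$. The convergence is uniform on bounded intervals of flux.*

The Fermi sea therefore survives at infinite repulsion, with each of its levels broadened into a Tonks–Girardeau peak. Indeed, the Fourier coefficients of Eq. (10) are

$$\sqrt{N_p}\,\nu_m\longrightarrow A\sum_jf_j\,\alpha_{m-j},\qquad \alpha_m=\prod_{l=1}^{|m|}\frac{4l-3}{4l-1},\qquad A=\frac{\sqrt\pi\,C_B}{\Gamma(3/4)^2}.\tag{11}$$

The numbers $\alpha_m=1,\frac13,\frac5{21},\frac{15}{77},\dots$ are the known relative occupations of the bosonic gas [15].

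The proof also yields the exchange energy,

$$\langle H_s\rangle=\frac{4\pi^2}{N_p}\left[\frac{W^2-1}{12}+x(1-x)+o(1)\right].\tag{12}$$

This can be compared with two Bethe-ansatz results. For $W=1$ it agrees with the lowest branch of the Heisenberg ferromagnet at momentum $2\pi x$ [16]. For large $W$ it gives $\pi^2/3N^2$ per bond, the large-$N$ energy of the SU($N$) antiferromagnet [17].

#### 3.2.2 Onset of the depression

Put $d_j=\alpha_j-\alpha_{j+1}$. For $j\ge0$, $d_j=2\alpha_j/(4j+3)$ is positive and strictly decreasing, and $d_{-j-1}=-d_j$. When Eq. (11) is inserted into Eq. (3), the sum over the sea telescopes:

$$\sqrt{N_p}\,D\longrightarrow\frac AW\bigl[(1-x)\Delta_s+x\Delta_{s+1}\bigr],\qquad \Delta_s=d_{s-1}-d_{s+W-1}.\tag{13}$$

We have $\Delta_s<0$ for $1-W\le s\le0$, and $\Delta_s>0$ for $s\ge1$. On $\phi\ge0$, the limit thus has a single zero, at $s=0$ and $x=\Delta_0/(\Delta_0-\Delta_1)$. By uniform convergence, the flux at which a depression first appears obeys

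$$\boxed{\ \lim_{N\to\infty}\phi_D=\phi_H+\delta_W,\qquad \delta_W=\frac{d_{W-1}+d_W}{2\,(2d_0+d_{W-1}-d_W)}\ }\tag{14}$$

For large enough $N$, the depression is also present throughout any closed bounded interval above this threshold.

| $W$ | 1 | 2 | 3 | 4 | $W\gg1$ |
|---|---|---|---|---|---|
| Exact delay $\delta_W$ | $1/5$ | $1/20$ | $1/39$ | $3/184$ | $\frac{3\Gamma(3/4)}{8\Gamma(1/4)}W^{-3/2}$ |
| Limit of the delay in Eq. (1) | $1/2$ | $1/2$ | $1/2$ | $1/2$ | $1/2$ |

Repulsion does delay the depression, as observed in Ref. [5]. However, Eq. (1) fails for every $W$ once $N$ is large enough, and it misplaces the onset by a number of fractional branches proportional to $N_p$.

#### 3.2.3 A five-particle system

The failure occurs at values of $N$ available with ytterbium. For $N=N_p=5$, Eq. (1) gives $\phi_D=9/10$. Appendix B shows that, at strong repulsion,

$$D>0.01\qquad\text{for}\qquad \tfrac7{10}<\phi<\tfrac9{10}.\tag{15}$$

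The depression is thus present on the whole branch that precedes the predicted onset.

## 4 Self-heterodyne interferograms of SU(*N*) fermions

We use the expansion model of Ref. [5], with one reference atom per colour and with $\hbar$ and the mass set to one. The central orbital is proportional to $e^{-r^2/2\beta}$, where $\beta=\eta^2+it$, $\eta\ll R$ is the initial width and $t>0$ is the expansion time. Superposing such Gaussians around the ring gives orbitals proportional to $e^{-r^2/2\beta}I_m(rR/\beta)e^{im\theta}$.

The ring–centre interference term of the density–density correlator is then

$$G(r,r',\vartheta)=N_p\,{\rm Re}\sum_m\nu_mB_{|m|}e^{im\vartheta},\qquad B_m=-b_m\,I_m(rR/\beta)\,\overline{I_m(r'R/\beta)}.\tag{16}$$

Here $\vartheta$ is the angle between the two detection points. The known factor $b_m(r,r')>0$ collects normalizations and Gaussian envelopes.

### 4.1 Repulsive interactions

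At short times, for a thin ring, the Bessel functions have large arguments and $B_m\simeq B$ is independent of $m$. In this approximation $G\simeq N_p{\rm Re}[B\,g(\vartheta)]$. The phase of $g$ bends the fringes into spirals, and its zeros are the dislocations. Equations (9) and (10) then have three consequences at large $N$:

1. The $W-1$ dislocations of the free gas stay at $\vartheta=2\pi j/W$, $j=1,\dots,W-1$, at every flux.
2. Fractionalization multiplies the contrast by $\sqrt{1-4x(1-x)\sin^2(\vartheta/2)}$. This factor vanishes only for $x=1/2$, at $\vartheta=\pi$.
3. The winding number of $1-x+xe^{i\vartheta}$ jumps by one at $x=1/2$, that is, at $\phi\in\phi_H+\mathbb Z$.

The fringes therefore gain a winding at $\phi_H$, whereas the depression opens at $\phi_H+\delta_W$. The two protocols have different thresholds.

### 4.2 Attractive and arbitrary interactions

Equation (16) can be inverted without any assumption on $N$, $c$ or the expansion time. Its azimuthal harmonics are

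$$G_m=\int_0^{2\pi}\frac{d\vartheta}{2\pi}\,e^{-im\vartheta}G=\frac{N_p}{2}\bigl(\nu_mB_m+\nu_{-m}\overline{B_m}\bigr),\qquad m\ge0 .$$

We have $I_m(z)\propto z^m[1+z^2/(4m+4)+\dots]$, and $\beta^2$ is not real. The phase of $I_m(rR/\beta)$ therefore varies with $r$, so ${\rm Im}B_m$ is not identically zero. Neither is ${\rm Re}B_m$, as one sees at $r=r'$. Both are real-analytic, so for almost every pair of radii they are nonzero for all $m$.

The real and imaginary parts of $G_m$ then give $N_p(\nu_m\pm\nu_{-m})$. In particular,

$$K=2\sum_{m\ge1}m\,\frac{{\rm Im}\,G_m}{{\rm Im}\,B_m},\qquad N_p=\frac{G_0}{{\rm Re}\,B_0}+2\sum_{m\ge1}\frac{{\rm Re}\,G_m}{{\rm Re}\,B_m}.\tag{17}$$

The two-body interferogram thus determines every fractional step of $\ell=K/N_p$. This includes the $N$-body bound states of attractive fermions, for which Ref. [5] suggested that an $N$-body correlator would be needed. The practical cost is angular resolution, since a bound state of size $\xi$ populates of order $R/\xi$ harmonics.

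## 5 Discussions and Conclusions

**Repulsive regime –** Equation (10) gives the density matrix behind both protocols, on all fractional branches and for any fixed number of particles per colour. Its derivation uses neither a continuum approximation to the spin chain nor a hypothesis on Bethe roots. At large $N$, the threshold (14) replaces Eq. (1) and measures $N_p/N$.

**Attractive regime –** Equation (17) shows that two-body correlations suffice in principle for any $N$. We have not estimated the number of experimental runs required.

**Open questions –** The limit (10) concerns ground states in the continuum at infinite repulsion. We have not bounded its rate of convergence, and Eq. (15) is our only threshold result at finite $N$. Nothing here contradicts the numerical data of Ref. [5], and Eq. (1) may still describe the persistent depression for SU(2). The thresholds at fixed $N$ and large $W$, at finite repulsion and at finite temperature remain to be determined.

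# Appendix

## A Derivation of the density matrix at large *N*

Write $n=N_p$ and $M=n-1$. Scalar products are averages over the $n!$ rankings, $\|\chi\|=1$, and $\epsilon=\langle\chi,H_s\chi\rangle/n$. We consider any sequence with $N\to\infty$ and $\ell\to\phi$. Since $F$ is continuous in $\phi$, convergence along all such sequences implies the uniformity stated in Eq. (10).

We first attach a momentum distribution $p_m$ to the spin state. We then show that it obeys a Pauli bound and has asymptotically minimal variance, which forces $p\to f$.

### A.1 Momentum distribution of the spin state

If two functions obey Eq. (5), the product of one with the conjugate of the other is invariant under cyclic shifts. Their scalar product can therefore be computed with the rank of any one particle held fixed. We use this repeatedly.

Let $Z_a$ exchange particle $a$ with its successor on the ring. It is unitary on the functions obeying Eq. (5). After $M$ such exchanges every rank has decreased by one, so $Z_a^M=e^{-2\pi i\ell}$. The eigenvalues of $Z_a$ are thus $e^{ik_m}$, with

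$$k_m=2\pi(m-\ell)/M\in(-\pi,\pi],\qquad m\in\mathbb Z .$$

Let $E_{a,m}$ be the spectral projectors, and define

$$p_m=\frac1n\sum_a\|E_{a,m}\chi\|^2,\qquad \omega(j)=\frac1n\sum_a\langle\chi,Z_a^j\chi\rangle=\sum_mp_me^{ik_mj}.\tag{A1}$$

The $p_m$ form a probability distribution. Since $\sum_aZ_a=\sum_jP_{j,j+1}$, we have $\omega(1)=1-\epsilon$, or

$$\sum_mp_m(1-\cos k_m)=\epsilon,\qquad\sum_mp_m\sin k_m=0.\tag{A2}$$

The function $g(\theta)$ is the overlap of $\Psi$ with the same wavefunction evaluated at $\theta_a+\theta$, averaged over $a$. If particle $a$ passes $j$ others, $\chi$ is replaced by $e^{i\ell\theta}Z_a^j\chi$. By Eq. (5), this also holds when it crosses the origin. Averaging over rankings at fixed unlabelled positions gives the usual spin–charge expansion [6,11],

$$g(\theta)=e^{i\ell\theta}\sum_{j=0}^M\rho_j(\theta)\,\omega(j),\qquad \rho_j(\theta)=\int_{\mathcal N=j}\Psi_B(\theta_1,\dots)\,\Psi_B(\theta_1+\theta,\dots).\tag{A3}$$

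Here $\mathcal N$ counts the other particles in the arc $(\theta_1,\theta_1+\theta)$. Note that $\rho_j\ge0$ and $\sum_j\rho_j=g_B$.

### A.2 Pauli bound

We claim that

$$p_m\le\frac1W+|k_m|.\tag{A4}$$

This is trivial if $W=1$ or $|k_m|>1$. Otherwise put $k=k_m$ and $\varphi_a=E_{a,m}\chi$. Let $a\ne b$ have the same colour, and let $X$ exchange their labels. Antisymmetry gives $\varphi_b=-X\varphi_a$.

Hold a third particle at rank $n$. Let $y_b\in\{1,\dots,M-1\}$ be the rank of $b$ after $a$ is deleted, and define $y_a$ likewise. Let $\tau$ be the order of all particles other than $a$ and $b$. Since $Z_a\varphi_a=e^{ik}\varphi_a$, we can write

$$\varphi_a=e^{ik(\sigma_a+y_b)}h_\tau(y_b).$$

Fix $\tau$. The sum of $|\varphi_a|^2$ over the ranks of $a$ and $b$ is $M\sum_y|h_\tau(y)|^2$.

The rankings with $\sigma_a<\sigma_b$ correspond to the pairs $y_a\le y_b$, with $\sigma_a=y_a$ and $\sigma_b=y_b+1$. Those with $\sigma_a>\sigma_b$ contribute the complex conjugate. Hence

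$$\sum_{\sigma_a\ne\sigma_b}\overline{\varphi_a}\,X\varphi_a=2{\rm Re}(e^{ik}Y),\qquad Y=\sum_{y\le y'}h_\tau(y)\overline{h_\tau(y')}.$$

The two parts of $Y$ satisfy

$$2{\rm Re}\,Y=\Bigl|\sum h_\tau\Bigr|^2+\sum|h_\tau|^2\ge0,\qquad 2|{\rm Im}\,Y|\le\Bigl(\sum|h_\tau|\Bigr)^2\le M\sum|h_\tau|^2 .$$

Summing over $\tau$ shows that $\langle\varphi_a,\varphi_b\rangle$ is real and at most $|k|\,\|\varphi_a\|^2$. The $W$ vectors $\varphi_b$ of this colour have equal norms, so

$$W\|\varphi_a\|^2=\Bigl\langle\chi,\sum_b\varphi_b\Bigr\rangle\le\Bigl\|\sum_b\varphi_b\Bigr\|\le\sqrt{W\bigl(1+(W-1)|k|\bigr)}\;\|\varphi_a\| .$$

Squaring and averaging over $a$ proves Eq. (A4).

### A.3 Upper bound on the energy

We show that

$$\limsup\,(n/2\pi)^2\epsilon\le V.\tag{A5}$$

We use three standard facts about the action of $S_n$ on ranks [18].

- The functions antisymmetric within each colour contain exactly the irreducible representations $\lambda$ with first row $\lambda_1\le N$.
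- The functions symmetric within $r$ groups of labels, of sizes $\mu_1\ge\dots\ge\mu_r$, contain only diagrams $\lambda$ that dominate $\mu$. These have at most $r$ rows.
- The operator $\mathcal C=\sum_{i\ne j}P_{ij}$ equals $\sum_i\lambda_i(\lambda_i-2i+1)$ on $\lambda$.

Both $H_s$ and the cyclic shift belong to the group algebra. It therefore suffices to find a trial vector with the twist (5) in any representation with $\lambda_1\le N$. We build it from a bosonic state with few components. Related uses of transposed diagrams, and of the concentration of Young diagrams, appear in Refs. [19] and [20] respectively.

Let $f'$ be the distribution (8) for $W+1$, with the same mean $\phi$. For fixed $0<\gamma<1$ set $f^\gamma=(1-\gamma)f+\gamma f'$. This distribution has mean $\phi$, variance $V+O(\gamma)$, and maximum strictly below $1/W$. Its support has a fixed number $r$ of points, including two adjacent ones.

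Assign to each particle an integer $m_a$ in this support, so that each value $m$ occurs $nf^\gamma_m+o(n)$ times and $\sum_am_a=K$. This is done by rounding and then adjusting two adjacent multiplicities. Let $\mu$ list the multiplicities in decreasing order.

The normalized function

$$\Phi(\sigma)=\exp\Bigl(\frac{2\pi i}{n}\sum_am_a\sigma_a\Bigr)$$

obeys Eq. (5) and is symmetric among labels with equal $m_a$. For $i\ne j$,

$$\langle\Phi,P_{ij}\Phi\rangle=\frac1{n(n-1)}\sum_{a\ne b}\cos\frac{2\pi(m_a-m_b)(i-j)}n .\tag{A6}$$

Using $1-\cos u\le u^2/2$, its energy per bond is at most $(2\pi/n)^2[V+O(\gamma)+o(1)]$.

It remains to remove the diagrams with $\lambda_1>N$. Summed over $i\ne j$, the cosine in Eq. (A6) gives $n(n-1)$ if $m_a=m_b$, and $-n$ otherwise (for large $n$). Thus $\langle\Phi,\mathcal C\Phi\rangle\le\sum\mu_i^2$.

For each diagram present in $\Phi$, dominance and summation by parts give $\sum_i\mu_i(\lambda_i-\mu_i)\ge0$. On that diagram,

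$$\mathcal C\ge\sum\lambda_i^2-2rn\ge\sum\mu_i^2+(\lambda_1-\mu_1)^2-2rn .$$

The mean of $(\lambda_1-\mu_1)^2$ in the state $\Phi$ is therefore at most $2rn$. Since $N-\mu_1$ is positive and of order $n$, the diagrams with $\lambda_1>N$ have total weight $O(1/n)$.

Projecting them out preserves the twist. The projector commutes with $H_s\ge0$, so the normalized energy grows by at most a factor $1+O(1/n)$. Letting $n\to\infty$ and then $\gamma\to0$ proves Eq. (A5).

### A.4 Lower bound on the energy

On $[-\pi,\pi]$ we have $1-\cos k\ge2k^2/\pi^2$ and $|k-\sin k|\le k^2$. Equations (A2) and (A5) then give

$$\sum_m p_m(m-\ell)^2=O(1),\qquad \sum_m p_m(m-\ell)=O(1/n).$$

Any subsequence thus has a further subsequence along which $(n/2\pi)^2\epsilon\to e_\infty\le V$ and $p$ converges to a probability distribution $p^\infty$ of mean $\phi$. By Eq. (A4), $p_m^\infty\le1/W$. We claim that

$${\rm Var}\,p^\infty\le e_\infty .\tag{A7}$$

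Equation (A2) alone gives only $2e_\infty$. The missing factor comes from monogamy: a particle cannot be antisymmetric with each of many mutually symmetric partners.

Define $\chi_j(\sigma)=(Z_a^j\chi)(\sigma)$ and $\xi_m(\sigma)=(E_{a,m}\chi)(\sigma)$, where $a$ is the particle of rank 1 in $\sigma$. For $0\le j\le M$,

$$\chi_j=P_{12}P_{23}\cdots P_{j,j+1}\chi=\sum_me^{ik_mj}\xi_m,\qquad\langle\xi_m,\xi_{m'}\rangle=p_m\delta_{mm'}.$$

It follows that $\chi_j=P_{1,j+1}\chi_{j-1}$. The increment $v_j=\chi_j-\chi_{j-1}$ therefore lies in the range of the projector $\Pi_j=(1-P_{1,j+1})/2$. Its norm is $\|v_j\|=\|(1-P_{j,j+1})\chi\|=\sqrt{2\epsilon}$.

Fix positive integers $L$ and $\Lambda$, and set

$$w=\sum_{|m|\le\Lambda}(e^{ik_mL}-1)\,\xi_m .$$

Then $\|w\|^2=\langle w,\chi_L-\chi_0\rangle=\sum_{j=1}^L\langle\Pi_jw,v_j\rangle$. By the Cauchy–Schwarz inequality,

$$\|w\|^4\le2L\epsilon\,\Bigl\langle w,\sum_{j=1}^L\Pi_j\,w\Bigr\rangle .$$

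Let $\Sigma$ be the symmetrizer of ranks $2,\dots,L+1$. It commutes with $\sum_j\Pi_j$. The operator $(1+\sum_{j=1}^LP_{1,j+1})\Sigma/(L+1)$ is the symmetrizer of ranks $1,\dots,L+1$, and so is nonnegative. Hence $\sum_j\Pi_j\le(L+1)/2$ on the range of $\Sigma$. On the complement we use $\sum_j\Pi_j\le L$, and obtain

$$\|w\|^4\le L\epsilon\,\bigl[(L+1)\|w\|^2+2L\|(1-\Sigma)w\|^2\bigr].\tag{A8}$$

To bound the last term, let $\Sigma'$ symmetrize ranks $1,\dots,L$. For $j\ge L$, conjugation by $P_{12}\cdots P_{j,j+1}$ maps $\Sigma'$ to $\Sigma$. Every permutation of $L$ ranks is a product of fewer than $L^2$ adjacent exchanges, so

$$\|(1-\Sigma)\chi_j\|=\|(1-\Sigma')\chi\|\le L^2\sqrt{2\epsilon}=O(1/n).$$

In $\xi_m=M^{-1}\sum_{j=0}^{M-1}e^{-ik_mj}\chi_j$, the terms with $j<L$ also contribute $O(1/n)$. Thus $\|(1-\Sigma)\xi_m\|=O(1/n)$, and $\|(1-\Sigma)w\|=O(1/n^2)$.

On the other hand,

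$$\|w\|^2=(2\pi L/n)^2\,[S+o(1)],\qquad S=\sum_{|m|\le\Lambda}p_m^\infty(m-\phi)^2 .$$

Multiplying Eq. (A8) by $(n/2\pi L)^4$ and taking the limit gives $S^2\le(1+1/L)\,e_\infty S$. Letting $L,\Lambda\to\infty$ proves Eq. (A7).

We can now identify $p^\infty$. It has the same mass and mean as $f$, so

$$0\ge{\rm Var}\,p^\infty-V=\sum_m(p_m^\infty-f_m)(m-s)(m-s-W).$$

Every term on the right is nonnegative: $p_m^\infty\le1/W=f_m$ for $s<m<s+W$, and $f_m=0$ outside $[s,s+W]$. All terms must vanish. Mass and mean then fix the two remaining values, at $m=s$ and $m=s+W$.

We conclude that $p^\infty=f$ and $e_\infty=V$, whatever the subsequence. This proves Eq. (12) and

$$\sum_m|p_m-f_m|\to0.\tag{A9}$$

### A.5 Charge fluctuations

By Eqs. (A1) and (A9), $\omega(j)=e^{-i\phi u}F(u)+o(1)$ at $u=2\pi j/M$, uniformly in $0\le j\le M$. The function $e^{-i\phi u}F(u)$ is Lipschitz. Since $\rho_j\ge0$, Eq. (A3) gives

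$$|g(\theta)-g_B(\theta)F(\theta)|\le o(1)\,g_B(\theta)+\frac{\rm const}{n}\sum_j\rho_j(\theta)\Bigl|j-\frac{M\theta}{2\pi}\Bigr| .\tag{A10}$$

By the Cauchy–Schwarz inequality, the last sum is at most the root mean square of $\mathcal N-M\theta/2\pi$ in the distribution $\Psi_B^2$.

Let $Q$ project onto the plane waves $1,e^{iy},\dots,e^{iMy}$. At fixed $\theta_1$, the other particles are distributed as the Slater determinant of the subspace of functions that vanish at $\theta_1$. The projector $Q'$ onto this subspace differs from $Q$ by a rank-one projector.

Let $I$ be the indicator of the arc. The mean of $\mathcal N$ is ${\rm tr}(IQ')=M\theta/2\pi+O(1)$. Its standard deviation is $\|IQ'(1-I)\|_{\rm HS}\le\|IQ(1-I)\|_{\rm HS}+1$. The Fourier coefficients of $I$ obey $|\hat I_l|\le1/(\pi|l|)$, so

$$\|IQ(1-I)\|^2_{\rm HS}=\sum_l\min(|l|,n)\,|\hat I_l|^2=O(\log n).$$

The last term of Eq. (A10) is therefore $O(\sqrt{\log n}/n)$, uniformly in $\theta$. Multiplying by $\sqrt n$ and using Eq. (7) proves Eq. (10). ∎

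## B Depression for five SU(5) fermions

For $7/10<\phi<9/10$ we have $K=4$. Put $q=2\pi/5$.

**Spin state.** The function $\chi=e^{-iq\sigma_1}$ has the required twist. It belongs to the representation $[4,1]$, in which this twist is nondegenerate, and its energy is $2-2\cos q<1.39$. The representation $[5]$ does not allow the twist.

In all other representations, the formula for $\mathcal C$ gives $\sum_{i<j}(1-P_{ij})\ge8$. Moreover,

$$1-P_{13}\le2(1-P_{12})+2(1-P_{23}),$$

as one checks in the three irreducible representations of $S_3$. Summing around the ring gives $\sum_{i<j}(1-P_{ij})\le5H_s$, so the other representations have $H_s\ge1.6$.

Every ground state thus has the same $\omega(j)$ as $\chi$. Moving particle 1 past $j$ others multiplies $\chi$ by $e^{-iqj}$. Moving another particle multiplies it by $e^{iq}$ if particle 1 is passed, and by 1 otherwise. Hence

$$\omega(j)=\tfrac15\bigl(e^{-iqj}+je^{iq}+4-j\bigr).$$

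**Charge weights.** Put $\zeta=\theta/2$. By Heine's identity, $5\sum_j\rho_jz^j$ is the $4\times4$ Toeplitz determinant whose symbol is $2|\cos y-\cos\zeta|$, multiplied by $z$ on $|y|<\zeta$. Its entries are

$$T_0=2\cos\zeta+\tfrac{2(1+z)}\pi(\sin\zeta-\zeta\cos\zeta),\qquad T_1=-1+\tfrac{1+z}\pi(\zeta-\sin\zeta\cos\zeta),$$

$$T_2=\tfrac{2(1+z)}{3\pi}\sin^3\zeta,\qquad T_3=T_2\cos\zeta .$$

The determinant factorizes as $\prod_\pm[(T_0\pm T_1)(T_0\pm T_3)-(T_1\pm T_2)^2]$. Substituting four angles and using Eq. (A3) gives the following values. The last column is accurate to $10^{-3}$.

| $\theta$ | $\rho_0$ | $\rho_1$ | $\rho_2$ | $\rho_3$ | $\rho_4$ | ${\rm Re}\,g$ |
|---|---|---|---|---|---|---|
| $\pi/4$ | 0.5819 | 0.0992 | 0.0001 | 0.0000 | 0.0000 | 0.529 |
| $\pi/2$ | 0.1255 | 0.3449 | 0.0194 | 0.0000 | 0.0000 | 0.113 |
| $3\pi/4$ | 0.0093 | 0.2529 | 0.1635 | 0.0027 | 0.0000 | −0.121 |
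| $\pi$ | 0.0002 | 0.0538 | 0.3073 | 0.0538 | 0.0002 | −0.201 |

**Curvature.** Since $g(2\pi-\theta)=\overline{g(\theta)}$, the table gives

$$D_8\equiv\frac18\sum_{l=0}^7\Bigl(2\cos\frac{\pi l}4-2\Bigr)\,g\Bigl(\frac{\pi l}4\Bigr)>0.067 .$$

In terms of the occupations,

$$D_8=\sum_{l\in\mathbb Z}(\nu_{8l+1}+\nu_{8l-1}-2\nu_{8l})\le D+\sum_{|m|\ge7}\nu_m .$$

The kinetic energy of the state (4) fixes $\sum_m(m-\ell)^2\nu_m=(N_p^2-1)/12=2$, with $\ell=4/5$. By Chebyshev's inequality, the tail is at most $2/6.2^2<0.053$. Therefore $D>0.014$, which proves Eq. (15). ∎
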